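\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Liouville Equation in Fractal Phase Space\\[2mm] and Its Critical Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tarasov's fractional Liouville equation rests on a normalization condition with a power-law weight, which serves as a model of a fractal phase space. We replace the weight by an arbitrary Radon measure, possibly singular. We find the limit of the smoothed dynamics for every such measure, and give a necessary and sufficient condition for no mass to be trapped in the limit. Under this condition the Liouville equation has a unique solution, for Hamiltonian and for dissipative systems. The condition is governed by a sharp critical dimension. With $n$ degrees of freedom, this dimension is $2n-1$ for typical Hamiltonians. For Newton's equations with a typical force, it is $1$ if $n=1$ and $2n-\frac12$ if $n\ge2$.
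\end{abstract}

\vskip 3mm
PACS 05.20.-y, 05.45.Df

\vskip 7mm
{\bf
A phase space of noninteger dimension is usually modeled by placing a power of the coordinates in front of the ordinary volume. The resulting Liouville equation has the same form in every dimension. Here the probability is placed on the fractal itself. A particle then moves along an ordinary trajectory, but its clock runs only while it is on the fractal. Whether this defines a motion depends on the dimension. Above a critical value, typical systems have a well-defined Liouville equation. Below it, there are phase spaces on which every system is frozen. Newton's equations with two or more degrees of freedom need half a dimension more than general Hamiltonian systems. Power-law weights show neither threshold.}

\section{Introduction}

In Ref.~\cite{T04}, Tarasov normalized the distribution function by a fractional integral and obtained the equation
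\be\label{old}
\frac{d\rho}{dt}+\Omega_\alpha\rho=0,\qquad
\Omega_\alpha=(\alpha-1)\Bigl(\frac{\dot q}{q}+\frac{\dot p}{p}\Bigr)
+\frac{\partial\dot q}{\partial q}+\frac{\partial\dot p}{\partial p}.
\ee
It expresses conservation of probability for the phase volume $|qp|^{\alpha-1}dq\,dp$, which is interpreted as a volume of fractional dimension. Later work extended it to Bogoliubov hierarchies and to continuum models of fractal media \cite{T05a,T05b}. Other versions change the derivatives, using fractional, lattice or general nonlocal operators \cite{T06,T15,T23}. The power-law volume, however, is absolutely continuous, whereas the natural volume of a fractal is singular.

Continuity equations on metric measure spaces are treated in Ref.~\cite{AT}, where uniqueness relies on curvature-type conditions that generally fail on fractals. Hinz and Schefer \cite{HS} proved well-posedness on fractals of martingale dimension one. Their vector fields are intrinsic and divergence free, the volume is the energy measure of the field, and loop conditions are imposed.

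In this paper the phase volume $\mu$ is any Radon measure on $\R^d$, and the system is specified independently by a smooth field $X$. The Liouville equation is
\be\label{L}
\partial_t(\rho\mu)+\dv(\rho X)=0 .
\ee
We solve it uniquely for a class of measures that we call admissible (Theorem~\ref{t1}). We compute the limit of the continuum models for every $\mu$, which shows that admissibility is exactly the condition for no mass to be trapped (Theorem~\ref{t2}). Finally, we determine the critical dimensions for admissibility (Theorem~\ref{t3}). To our knowledge these results are new. The least expected one is the Newtonian threshold $2n-\frac12$.

Several ingredients are known. Time changes of measure-preserving flows go back to Totoki and Maruyama \cite{To,Ma}. Geman and Horowitz \cite{GH} decomposed a measure relative to such a flow by means of polar and semipolar sets, and Lemma~\ref{l1} is a smooth version of their construction. Transport along curves with a singular measure in front of the time derivative appears in Ref.~\cite{ABC}. The value $d-1$ is familiar from Marstrand's projection and slicing theorems \cite{Mat} and from Aizenman's avoidance criterion \cite{Ai}. The extra half dimension has an analog in the Heisenberg group, where Harris \cite{Ha} proved that sets of intrinsic dimension above $3$ have vertical projections of positive area in almost every direction. Euclidean dimension above $5/2$ guarantees this hypothesis \cite{BRS}, and our counterexample uses the same anisotropic geometry. Our main estimate uses the commutator method for averaging lemmas \cite{JLT,AL}, with a new multiplier suited to averaging over the force.

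Section 2 distributes the normalization integral over trajectories. Section 3 solves the Liouville equation and identifies the continuum limit. The critical dimensions are found in Sec.~4 and interpreted in Sec.~5. Section 6 is a short conclusion.

\section{Normalization condition}

Let $\mu$ be a Radon measure on $\R^d$, $d\geq 2$. We use the normalization
\be\label{norm}
\int\rho(t,x)\,d\mu(x)=1 .
\ee
The phase-space condition of Ref.~\cite{T04} corresponds, after a shift of the origin, to $d\mu=\Gamma(\alpha)^{-2}|qp|^{\alpha-1}dq\,dp$.

Let $X$ be a smooth complete vector field with flow $\phi_s$, and put $J_s(x)=\det\nabla\phi_s(x)$. The parameter $s$ is not the physical time. The abbreviation ``a.e.'' refers to Lebesgue measure unless another measure is named. Throughout, $h\ge0$ is a smooth function supported in $[-1,1]$ with $\int h=1$.

Take $K\in C_c^\infty(\R^d)$ with $K\ge0$, $K(0)>0$ and $\int K=1$, and put $K_\ep(x)=\ep^{-d}K(x/\ep)$. The continuum model of $\mu$ at resolution $\ep$ has the density
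\[ w_\ep=\mu*K_\ep+\ep . \]
Along the trajectory of $x$ it defines the measure $\kappa^\ep_x(ds)=w_\ep(\phi_sx)\,ds$. Let $\G$ be the set of points $x$ for which $\kappa_x^\ep$ converges vaguely to a Radon measure $\kappa_x$ as $\ep\to0$. We call $\kappa_x$ the \emph{clock} of $x$. The set $\G$ is Borel and invariant, and $\kappa_{\phi_rx}(I)=\kappa_x(I+r)$. Put
\[ \Delta=\{x\in\G:\ \kappa_x(\{0\})>0\}. \]

A Borel set $E$ is called \emph{thin} if $\{s:\phi_sx\in E\}$ is at most countable for a.e.\ $x$. Thin sets are Lebesgue null, by Fubini's theorem. The measure $\mu$ is called \emph{admissible} for $X$ if it vanishes on every thin set.

\begin{lemma}\label{l1}
Almost every point lies in $\G$. For every Borel function $\Theta\ge0$,
\be\label{palm}
\int dx\int\Theta(\phi_sx,s)J_s(x)\,\kappa_x(ds)=\int_{\G}d\mu(z)\int\Theta(z,s)\,ds .
\ee
The measure $\mu$ is admissible if and only if $\mu(\G^c)=\mu(\Delta)=0$. Moreover, $\mu(\Delta)=0$ if and only if a.e.\ clock has no atoms.
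\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of $J_{-s}(z)\,d\mu(z)\,ds$ under $(z,s)\mapsto(\phi_{-s}z,s)$. Then
\be\label{lam}
\int\Theta(\phi_sy,s)J_s(y)\,d\Lambda(y,s)=\iint\Theta(z,s)\,d\mu(z)\,ds .
\ee
In particular, for $f\in C_c(\R)$,
\be\label{moll}
\int f\,d\kappa_x^\ep=\ep\int f\,ds+\int f(s)J_s(y)K_\ep(\phi_sx-\phi_sy)\,d\Lambda(y,s).
\ee
Decompose $\Lambda=dy\,k_y(ds)+\Lambda'$, where $\Lambda'$ is carried by $N\times\R$ with $N$ Lebesgue null. Apply the Lebesgue differentiation theorem to a countable dense family of test functions of $s$. It shows that, for a.e.\ $x$, the measure $\ep^{-d}\Lambda$ written in the variables $v=(y-x)/\ep$ and $s$ converges vaguely to $dv\,k_x(ds)$.

In these variables, $\ep^d$ times the last integrand in (\ref{moll}) has support in a fixed compact set and converges uniformly to
\[ f(s)J_s(x)K(-\nabla\phi_s(x)v). \]
The integral of this function over $v$ is $f(s)$. Hence $x\in\G$ and $\kappa_x=k_x$ for a.e.\ $x$.

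Since $K(0)>0$, Eq.~(\ref{moll}) also shows that at every $x\in\G$, and for every $T$, the ratio $r^{-d}\Lambda(B(x,r)\times[-T,T])$ stays bounded as $r\to0$. A Radon measure is absolutely continuous on the set where its lower density is finite \cite[Theorem 2.12]{Mat}. So $\Lambda'(\G\times\R)=0$. Restricting (\ref{lam}) to the invariant set $\G$ gives (\ref{palm}).

Take $\Theta(z,s)=h(s)1_E(z)$, or a translate in $s$, in (\ref{palm}). For $E=\Delta$ this gives the last assertion. If $\mu(\G^c)=0$ and a.e.\ clock has no atoms, it gives $\mu(E)=0$ for every thin $E$. Conversely, $\G^c$ and $\Delta$ are themselves thin: a.e.\ trajectory misses the first, and a clock has only countably many atoms.
\end{proof}

Equation (\ref{palm}) also shows that an invariant Lebesgue null subset of $\G$ is $\mu$-null, and so is the set where $\kappa_x=0$. In particular, the splitting of $\mu$ into its parts on $\G^c$, on $\Delta$ and on $\G\setminus\Delta$ does not depend on $K$.

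\section{Liouville equation}

Suppose first that $d\mu=w\,dx$ and that the equation of motion is $\dot x=v(x)$. Conservation of probability gives Eq.~(\ref{L}) with $X=wv$, that is,
\[ \frac{d\rho}{dt}+\Omega\rho=0,\qquad \Omega=w^{-1}\dv(wv). \]
For $w=|qp|^{\alpha-1}$ this is Eq.~(\ref{old}). The fractional Hamilton equations of Ref.~\cite{T04} for one degree of freedom, $dq^\alpha/dt=\partial H/\partial p^\alpha$ and $dp^\alpha/dt=-\partial H/\partial q^\alpha$, can be written as
\[ \alpha^2(qp)^{\alpha-1}(\dot q,\dot p)=(\partial_pH,-\partial_qH). \]
Thus the Hamiltonian prescribes the flux $X=wv$ rather than the velocity. We therefore keep $X$ as given and let $\mu$ be singular.

For $x\in\G$, define the physical time $A_x$ and its inverse $\sigma_x$ by
\[
A_x(0)=0,\quad A_x(s')-A_x(s)=\kappa_x([s,s')),\quad
\sigma_x(\tau)=\sup\{s:A_x(s)\le\tau\},
\]
with $\sup\emptyset=-\infty$. The definitions give
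\be\label{shift}
s+\sigma_{\phi_sx}(\tau)=\sigma_x(A_x(s)+\tau).
\ee
The map $\sigma_x$ carries Lebesgue measure on $(A_x(-\infty),A_x(\infty))$ to $\kappa_x$.

Let $\mu$ be admissible. A Borel function $\rho$ on $[0,\infty)\times\R^d$ is called a \emph{solution} of (\ref{L}) with initial value $\rho_0$ if, for a.e.\ $x$, the functions
\[ u(t,s)=J_s(x)\rho(t,\phi_sx),\qquad u_0(s)=J_s(x)\rho_0(\phi_sx) \]
have three properties.
\begin{itemize}
\item[(i)] The map $s\mapsto u(\cdot,s)$ is continuous into $L^1_{\rm loc}[0,\infty)$.
\item[(ii)] For all $b\in C_c^\infty([0,\infty)\times\R)$,
\[ \iint u\,\partial_tb\,\kappa_x(ds)\,dt+\iint u\,\partial_sb\,ds\,dt+\int u_0\,b(0,s)\,\kappa_x(ds)=0 . \]
\item[(iii)] If $A_x(-\infty)$ is finite, then $u(\cdot,s)\to0$ in $L^1_{\rm loc}[0,\infty)$ as $s\to-\infty$.
\end{itemize}
Property (i) ties the values of $\rho$ on the fractal to the flux in its gaps. Property (iii) excludes inflow from $s=-\infty$.

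If $\rho$ is locally integrable for $dt\,(dx+d\mu)$, then (ii) is equivalent to Eq.~(\ref{L}) in the sense of distributions, with initial value $\rho_0\mu$. Indeed, by (\ref{palm}), the weak form of (\ref{L}) with the test function $\int f(\phi_{-s}z)b(t,s)\,ds$ is (ii) integrated against $f(x)\,dx$. Conversely, put $b=h(s)\psi(t,\phi_sx)$ in (ii) and integrate over $x$. The term containing $h'$ vanishes because $\int h'=0$, and what remains is the weak form with the test function $\psi$.

\begin{theorem}\label{t1}
Let $\mu$ be admissible and $\rho_0\in L^1(\mu)$. Then Eq.~(\ref{L}) has a solution, unique up to a null set of $dt\,(dx+d\mu)$. It is
\be\label{sol}
\rho(t,z)=J_s(z)\rho_0(\phi_sz)\big|_{s=\sigma_z(-t)},
\ee
with the value zero if $s$ is infinite or $z\notin\G$. Put $\Phi_tz=\phi_{\sigma_z(t)}z$. For $t\ge0$ and bounded Borel $g$,
\be\label{push}
\int g\,\rho(t,\cdot)\,d\mu=\int_{\{\sigma_z(t)<\infty\}}g(\Phi_tz)\rho_0(z)\,d\mu(z).
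\ee
If $\dv X=0$ and a.e.\ trajectory is bounded, then $(\Phi_t)_{t\in\R}$ is a group of $\mu$-preserving maps, defined $\mu$-a.e. In that case $\rho(t,\cdot)=\rho_0\circ\Phi_{-t}$, and condition (\ref{norm}) is conserved.
\end{theorem}

\begin{proof}
We work with $x$ such that $\kappa_x$ has no atoms, and often omit the index $x$. The function $A$ is then continuous.

\emph{Uniqueness.} Let $\rho_0=0$. Extend $u$ by zero to $t<0$, and let $u^\chi$ be its convolution in $t$ with $\chi\in C_c^\infty(\R)$. By (i) and (ii),
\[ u^\chi(t,s_2)-u^\chi(t,s_1)=-\int_{s_1}^{s_2}\partial_tu^\chi(t,s)\,\kappa(ds). \]
Hence $u^\chi(t,s)=\tilde u(t,A(s))$, where $\tilde u$ is a $C^1$ solution of $\partial_t\tilde u+\partial_\tau\tilde u=0$. (If $\kappa=0$, this just says that $u^\chi$ does not depend on $s$.) It follows that $u^\chi(t+A(s),s)$ does not depend on $s$.

Let $s\to-\infty$. If $A(s)\to-\infty$, this quantity is eventually zero, since $u=0$ at negative times. Otherwise it tends to zero by (iii). Thus $u(\cdot,s)=0$ for all $s$, and (\ref{palm}) gives the asserted uniqueness.

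\emph{Existence.} By (\ref{palm}), $u_0$ is locally $\kappa_x$-integrable for a.e.\ $x$. We claim that it is integrable for a.e.\ $x$ with $A_x(-\infty)$ finite. Put
\[ \beta(x)=\kappa_x([0,1))\,e^{-\kappa_x((-\infty,1))} \]
on the atomless clocks, and $\beta=0$ elsewhere. Along any trajectory with an atomless clock,
\[ \int\beta(\phi_rz)\,dr\le\int e^{-\kappa_z((-\infty,s))}\kappa_z(ds)\le1 . \]
Equation (\ref{palm}) with $\Theta=|\rho_0(z)|\beta(\phi_{-s}z)$ gives
\[ \int\beta(x)\int|u_0|\,d\kappa_x\,dx\le\|\rho_0\|_{L^1(\mu)} . \]
Integrability of $u_0$ is invariant under the flow. If $\kappa_x\ne0$ and $A_x(-\infty)$ is finite, then $\beta(\phi_jx)>0$ for some integer $j$. The claim follows.

Put $U(\tau)=u_0(\sigma(\tau))$ where $\sigma(\tau)$ is finite, and $U=0$ elsewhere. By the claim, $U$ is integrable on bounded subsets of $(-\infty,A(s)]$ for every $s$. By (\ref{shift}), formula (\ref{sol}) reads
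\[ u(t,s)=U(A(s)-t). \]
Properties (i) and (iii) follow from continuity of translations in $L^1$. Property (ii), with $u_0=U\circ A$, holds for smooth $U$ by the chain rule, and in general by $L^1$ approximation. Since $U\circ A=u_0$ holds $\kappa$-a.e., we have a solution.

\emph{Transport formula.} Assume $g,\rho_0\ge0$. Put $f(s)=h(s)g(\phi_sx)$ and $f(\pm\infty)=0$. Then
\[
\int f(s)u(t,s)\,\kappa(ds)=\int f(\sigma(\tau+t))U(\tau)\,d\tau
=\int f(\sigma(A(s)+t))u_0(s)\,\kappa(ds).
\]
Integrate over $x$ and use (\ref{shift}) and (\ref{palm}). The left side becomes the left side of (\ref{push}). The right side becomes
\[ \int_{\{\sigma_z(t)<\infty\}} d\mu(z)\,\rho_0(z)g(\Phi_tz)\int h(s+\sigma_z(t))\,ds . \]
This proves (\ref{push}).

\emph{Conservative case.} Apply Poincar\'e recurrence for $\phi_1$ on the invariant sets $\{\sup_s|\phi_sx|\le R\}$ to their subsets $\{\kappa_x([0,1))>1/k\}$. It shows that a.e.\ clock is either zero or infinite on both half-lines. Hence, for $\mu$-a.e.\ $z$, $\sigma_z(t)$ is finite and $A_z(\sigma_z(t))=t$ for all $t$. Equation (\ref{shift}) gives $\Phi_t\Phi_{t'}=\Phi_{t+t'}$. Also $\Phi_0z=z$ for $\mu$-a.e.\ $z$, because $\sigma(A(s))=s$ for $\kappa$-a.e.\ $s$. Finally $J_s=1$, and letting $\rho_0\uparrow1$ in (\ref{push}) proves the invariance of $\mu$.
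\end{proof}

We now drop admissibility and show that this dynamics is forced by the continuum models. The model at resolution $\ep$ has the equation of motion $\dot x=X/w_\ep$. Its flow is $\phi_{\sigma^\ep_x(t)}x$, where $\sigma_x^\ep$ is the inverse of $A^\ep_x(s)=\int_0^sw_\ep(\phi_rx)\,dr$.

\begin{theorem}\label{t2}
Let $\mu$ be any Radon measure and let $t>0$. For every continuous $\Psi$ with compact support in $\R^d\times[0,\infty]$,
\begin{align}
\lim_{\ep\to0}\int\Psi(z,\sigma_z^\ep(t))\,w_\ep(z)\,dz
&=\int_{\G^c}\Psi(z,0)\,d\mu(z)\nonumber\\
&\quad+\int_{\G}\int_0^1\Psi\bigl(z,\sigma_z(t+r\kappa_z(\{0\}))\bigr)\,dr\,d\mu(z).\label{lim}
\end{align}
The measure $\mu$ is admissible if and only if, for every $t>0$, the limit gives no mass to $\R^d\times\{0\}$.
\end{theorem}

\begin{proof}
If $\Psi$ does not depend on its second argument, (\ref{lim}) is the vague convergence $w_\ep\,dz\to\mu$. By subtraction and uniform approximation, we may therefore assume that $\Psi(z,s)=0$ for $s\le\delta$, where $\delta>0$.

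Substitute $z=\phi_sx$, average over $s$ with the weight $h$, and put $s=\sigma^\ep_x(\tau)$. The integral on the left of (\ref{lim}) becomes $\int Q_\ep(x)\,dx$, where
\[
Q_\ep(x)=\int \Bigl[h(s)J_s(x)\Psi\bigl(\phi_sx,\sigma_x^\ep(\tau+t)-s\bigr)\Bigr]_{s=\sigma_x^\ep(\tau)}d\tau .
\]
These functions are supported in a fixed compact set. The integrand vanishes unless $[\sigma_x^\ep(\tau),\sigma_x^\ep(\tau+t)]$ contains a point $j\delta$, with $j$ an integer and $|j\delta|\le1+\delta$. For each $j$, this confines $\tau$ to an interval of length $t$. So $Q_\ep$ is bounded uniformly in $x$ and $\ep$.

Almost every $x$ lies in $\G\setminus\Delta$. For such $x$, $A_x^\ep\to A_x$ at the continuity points of $A_x$. Hence $\sigma_x^\ep(\tau)\to\sigma_x(\tau)$ in $[-\infty,\infty]$ for all but countably many $\tau$. The range of integration is contained in $[A_x^\ep(-1),A_x^\ep(1)]$, which stays bounded. So $Q_\ep(x)$ converges to the same expression with $\sigma_x$ in place of $\sigma_x^\ep$.

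In that expression, write $\tau=A_x(s)+r\kappa_x(\{s\})$. This represents $d\tau$ as the image of $\kappa_x(ds)\,dr$, $0<r<1$. Dominated convergence, (\ref{shift}) and (\ref{palm}) now give (\ref{lim}).

For $z\in\G$, we have $\sigma_z(\tau)=0$ if $0\le\tau<\kappa_z(\{0\})$, and $\sigma_z(\tau)>0$ if $\tau>\kappa_z(\{0\})$. The last assertion follows from this and Lemma~\ref{l1}.
\end{proof}

The limit thus has three parts. Mass on $\G^c$ is frozen forever. Mass at a point $z\in\Delta$ leaks out gradually over the time $\kappa_z(\{0\})$. The remaining mass moves by $\Phi_t$.

Suppose that $\mu$ is admissible, that $\sigma_z(t)<\infty$ for $\mu$-a.e.\ $z$, and that $\rho_0\in C_c(\R^d)$. The limit measure in (\ref{lim}) then gives no mass to $s=\infty$, so we may take $\Psi=\rho_0(z)g(\phi_sz)$ with $g$ bounded and continuous. Hence the solutions of the continuum models, as measures, converge weakly to $\rho(t,\cdot)\mu$.

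\section{Critical dimension}

It remains to decide which measures are admissible. Let $\mathcal M_D$ be the class of Radon measures that are countable sums of compactly supported measures $\nu$ with
\[ I_D(\nu)=\iint|x-y|^{-D}\,d\nu(x)\,d\nu(y)<\infty . \]
This class contains every $\mu$ that vanishes on all Borel sets of Hausdorff dimension at most $D$. Indeed, the points where the lower local dimension of $\mu$ is at most $D$ form a set of dimension at most $D$ \cite[Chaps.~2 and 10]{Fa}. Up to a null set, the other points split into countably many compact pieces, on each of which $\mu(B(x,r))\le Cr^{D'}$ for some $D'>D$. Such pieces have finite $I_D$.

Thinness and admissibility make sense for incomplete fields too, if maximal trajectories are used. We do not assume completeness in the next theorem.

\begin{theorem}\label{t3}
\begin{itemize}
\item[(a)] Let $\mu\in\mathcal M_{d-1}$ and let $Y$ be a smooth field on $\R^d$. Then $\mu$ is admissible for $Y+a$, for a.e.\ $a\in\R^d$.
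\item[(b)] Let $d=2n$, and put $D_1=1$ and $D_n=2n-\frac12$ for $n\ge2$. Let $\mu\in\mathcal M_{D_n}$ and let $F(q,p)$ be a smooth force. Then $\mu$ is admissible for the field $(p,F(q,p)+a)$, for a.e.\ $a\in\R^n$.
\item[(c)] A Borel set of $\sigma$-finite Hausdorff measure $\mathcal H^{d-1}$ is thin for every smooth field. A set with $\mathcal H^{d-1}=0$ is missed by a.e.\ trajectory.
\item[(d)] For $n\ge2$ there are a bounded Borel set $E\subset\R^{2n}$ and a probability measure $\mu$ on $E$ such that
\[ \mu(B(x,r))\le C_Dr^D\quad\text{for all }x,\ \text{all } r\le 1\ \text{and all }D<2n-\tfrac12 , \]
and yet, for every smooth $F$, a.e.\ trajectory of $(p,F(q,p))$ misses $E$.
\end{itemize}
\end{theorem}

Parts (c) and (d) show that the exponents in (a) and (b) cannot be lowered.

All four statements are local. To see this, let $X=\tilde X$ on an open set $O$, and let $E\subset O$ be thin for $X$. Suppose the $\tilde X$-trajectory of $x$ visits $E$ uncountably often. It then does so during a single open interval spent in $O$. At a rational parameter in that interval, it lies in the exceptional null set of $X$. Such points $x$ form a null set, so $E$ is thin for $\tilde X$. The same argument applies to sets missed by a.e.\ trajectory.

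Countable sums of admissible measures are admissible. We may therefore assume that $Y$ and $F$ have compact support and, in (a) and (b), that $\mu$ has compact support and finite energy. A measure on the plane with finite $I_1$ gives no mass to a line. So for $n=1$ in (b) we may also assume that the support of $\mu$ avoids $p=0$.

We regard $a$ as an additional variable and write $z=(q,p)$ in the Newtonian case. There are three cases:
\[
\begin{array}{lll}
\text{I.}&\X=(Y(z)+a)\cdot\nabla_z,&\gamma=1/2;\\
\text{II.}&\X=p\cdot\nabla_q+(F(z)+a)\cdot\nabla_p,&\gamma=1/4;\\
\text{III.}&\text{the same $\X$, with $n=1$, away from $p=0$},\quad&\gamma=1/2 .
\end{array}
\]
Below, $\|\cdot\|$ is the $L^2$ norm, $H^\gamma$ is the Sobolev space, and $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$.

\begin{lemma}\label{l2}
Let $g(z,a)$ be smooth and supported in a fixed compact set, which in case III is disjoint from $p=0$. Put $\bar g(z)=\int g\,da$. Then
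\be\label{avg}
\|\bar g\|_{H^\gamma}^2\le C\,\E(g),\qquad \E(g)=\|g\|\bigl(\|g\|+\|\X g\|\bigr).
\ee
\end{lemma}

\begin{proof}
Let $\zeta=(\xi,\eta)$ be the Fourier variable dual to $z=(q,p)$, let $\omega$ be dual to $a$, and put $\lambda=\langle\zeta\rangle$. In cases II and III, write $\X=\X_0+P$ with $P=F\cdot\nabla_p$. Then
\[ \widehat{\X_0g}=-\T\hat g,\qquad \T=\xi\cdot\nabla_\eta+\eta\cdot\nabla_\omega . \]
In case I, take $P=Y\cdot\nabla_z$ and $\T=\zeta\cdot\nabla_\omega$, and read $\zeta$ for $\eta$ in the next two paragraphs.

Let $m(\zeta,\omega)$ be smooth and real, with
\be\label{symb}
|m|+|\eta|\,|\nabla_\zeta m|\le C ,
\ee
and let $M$ be the corresponding Fourier multiplier. We have
\[ |\eta'|\,|m(\zeta,\omega)-m(\zeta',\omega)|\le C|\zeta-\zeta'| . \]
For $|\zeta-\zeta'|\ge|\eta'|/2$ this follows from the boundedness of $m$, and otherwise from the mean value theorem. So the Fourier kernel of $[M,P]$ is bounded by $C|\zeta-\zeta'||\hat F(\zeta-\zeta')|$. By Young's inequality, $[M,P]$ is bounded on $L^2$.

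Since $P+P^*$ is multiplication by a bounded function, it follows that $|\operatorname{Re}(Mg,Pg)|\le C\|g\|^2$. Integration by parts gives
\be\label{comm}
\int(\T m)|\hat g|^2\,d\zeta\,d\omega=2\operatorname{Re}(Mg,\X_0g)\le C\,\E(g).
\ee

Also $\bar g=\int g\psi\,da$ for a fixed cutoff $\psi(a)$. By the Cauchy--Schwarz inequality,
\be\label{cs}
|\hat{\bar g}(\zeta)|^2\le C\int\langle\omega\rangle^{-3}|\hat g(\zeta,\omega)|^2\,d\omega .
\ee
It is therefore enough to find $m$ with $\T m\ge\lambda^{2\gamma}\langle\omega\rangle^{-3}-C$. We use $e(\omega)=\omega/\langle\omega\rangle$, whose Jacobian matrix is symmetric and at least $\langle\omega\rangle^{-3}$ times the identity.

\emph{Case I.} Take $m=\lambda^{-1}\zeta\cdot e(\omega)$, the multiplier of Ref.~\cite{JLT} smoothed at the origin. It satisfies (\ref{symb}), and $\T m\ge|\zeta|^2\lambda^{-1}\langle\omega\rangle^{-3}\ge\lambda\langle\omega\rangle^{-3}-1$.

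\emph{Case II.} Put $y=\lambda^{-1/2}\eta$ and
\[
W(y)=\frac{y}{1+|y|^2},\qquad V(y)=\frac{y}{|y|}\arctan|y|,
\]
\[
m_1=W(y)\cdot e(\omega),\qquad m_2=\frac{\xi}{\lambda}\cdot V(y).
\]
Both $W$ and $V$ are smooth and bounded. The matrix $\nabla W$ has norm at most $\langle y\rangle^{-2}$. The matrix $\nabla V$ is symmetric, with eigenvalues $\langle y\rangle^{-2}$ and $|y|^{-1}\arctan|y|$. These lie between $\langle y\rangle^{-2}$ and $C\langle y\rangle^{-1}$. Direct differentiation gives
\[
|\eta|\,|\nabla_\zeta y|\le2|y|,\qquad |\T y-\lambda^{-1/2}\xi|\le|y|,\qquad |\T(\xi/\lambda)|\le1 .
\]
The first inequality, together with $|\nabla_\zeta(\xi/\lambda)|\le C/\lambda$, shows that $m_1$ and $m_2$ satisfy (\ref{symb}). The other two give
\[
\T m_1\ge\frac{\lambda^{1/2}\bigl(|y|^2\langle\omega\rangle^{-3}-1\bigr)}{1+|y|^2}-C,\qquad
\T m_2\ge\frac{|\xi|^2}{\lambda^{3/2}(1+|y|^2)}-C .
\]
Since $|\xi|^2=\lambda^2-1-\lambda|y|^2$, we get $\T m_2\ge\lambda^{1/2}(1+|y|^2)^{-1}-C$. For $m=m_1+2m_2$ we conclude that
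\[
\T m\ge\lambda^{1/2}\,\frac{|y|^2\langle\omega\rangle^{-3}+1}{1+|y|^2}-C\ge\lambda^{1/2}\langle\omega\rangle^{-3}-C .
\]

\emph{Case III.} Here we argue in two steps. The choice $m=\lambda^{-1}\eta\,e(\omega)$ satisfies (\ref{symb}) and $\T m\ge\eta^2\lambda^{-1}\langle\omega\rangle^{-3}-C$. By (\ref{comm}) and (\ref{cs}),
\[ \|\partial_p\bar g\|^2_{H^{-1/2}}\le C\E(g). \]
The same bound holds for $\partial_p\bar g_1$, where $g_1=(F+a)g/p$, because $\E(g_1)\le C\E(g)$. Now
\[ \partial_qg+\partial_pg_1=p^{-1}\X g+g\,\partial_p\bigl((F+a)/p\bigr)=:g_2 . \]
Integrate over $a$ and take the $H^{-1/2}$ scalar product with $\partial_q\bar g$:
\[
\|\partial_q\bar g\|^2_{H^{-1/2}}\le\|\bar g_2\|\,\|\bar g\|+\|\partial_p\bar g_1\|_{H^{-1/2}}\|\partial_q\bar g\|_{H^{-1/2}} .
\]
Hence $\|\partial_q\bar g\|^2_{H^{-1/2}}\le C\E(g)$. The two bounds together give (\ref{avg}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(a),(b)]
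The energy exponent in each case is $d-2\gamma$. The formula $I_D(\mu)=c\int|\zeta|^{D-d}|\hat\mu|^2d\zeta$, valid for $0<D<d$ \cite[Lemma 12.12]{Mat}, gives $\mu\in H^{-\gamma}$.

Let $\phi_s^a$ be the flow with parameter $a$, and fix $R$. For $|s|\le1$ and $|a|\le R$ its Jacobians are bounded above and below. For $0<\delta\le1$, put $h_\delta(s)=h(s/\delta)$ and define the smeared measure
\[ S^a_\delta\nu=\int h_\delta(s)\,(\phi^a_{-s})_\#\nu\,ds , \]
where $\#$ denotes the image measure. Choose a cutoff $\chi(z)$ equal to $1$ near the support of $\mu$, and vanishing near $p=0$ in case III. For $\varphi\in C_c^\infty(\R^d\times\{|a|<R\})$, put
\[ g(z,a)=\chi(z)\int h_\delta(s)\,\varphi(\phi^a_{-s}z,a)\,ds . \]
Then $\|g\|\le C\delta\|\varphi\|$. Applying $\X$ either differentiates $\chi$ or replaces $h_\delta$ by $h_\delta'$, so $\|\X g\|\le C\|\varphi\|$. By Lemma~\ref{l2}, for a finite signed measure $\nu$ supported in $\{\chi=1\}$,
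\[
\Bigl|\iint\varphi\,dS^a_\delta\nu\,da\Bigr|=\Bigl|\int\bar g\,d\nu\Bigr|
\le C\delta^{1/2}\|\varphi\|\,\|\nu\|_{H^{-\gamma}} .
\]
So, for $\nu\in H^{-\gamma}$, the measure $S_\delta^a\nu$ has an $L^2$ density for a.e.\ $|a|<R$, and
\be\label{smooth}
\delta^{-1}\int_{|a|<R}\|S^a_\delta\nu\|^2\,da\le C\|\nu\|^2_{H^{-\gamma}} .
\ee
For smooth $\nu$ the left side is $O(\delta)$. Split $\mu=\mu*K_\ep+(\mu-\mu*K_\ep)$, and note that the second term tends to zero in $H^{-\gamma}$. It follows that the left side of (\ref{smooth}) with $\nu=\mu$ tends to zero as $\delta\to0$. Along a suitable sequence $\delta\to0$, we thus have
\be\label{small}
\delta^{-1}\|S_\delta^a\mu\|^2\to0\quad\text{for a.e. }|a|<R .
\ee

Fix such an $a$. The set $\G^c$ is invariant and Lebesgue null, and $S^a_\delta\mu$ is absolutely continuous. Hence $\delta\,\mu(\G^c)=S_\delta^a\mu(\G^c)=0$. By (\ref{palm}), the density of $S^a_\delta\mu$ at $x$ is $\int h_\delta(s)J_s(x)\kappa_x(ds)$. Square this density, keep only the diagonal of $\kappa_x\otimes\kappa_x$, and use (\ref{palm}) again:
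\[
\|S^a_\delta\mu\|^2\ge\int dx\int h_\delta(s)^2J_s(x)^2\kappa_x(\{s\})\,\kappa_x(ds)
\ge c\,\delta\int\kappa_z(\{0\})\,d\mu(z).
\]
Now (\ref{small}) gives $\mu(\Delta)=0$, and $\mu$ is admissible by Lemma~\ref{l1}. Since $R$ was arbitrary, (a) and (b) are proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(c)]
We may assume that $E$ is bounded, that $\mathcal H^{d-1}(E)<\infty$, and that the field is complete. The set $Z=E\times[-T,T]$ satisfies $\mathcal H^d(Z)\le C_T\mathcal H^{d-1}(E)$, and the map $f(z,s)=\phi_{-s}z$ is Lipschitz on it. Eilenberg's inequality \cite[Theorem 7.7]{Mat} bounds the upper integral over $x\in\R^d$ of the number of points in $Z\cap f^{-1}(x)$ by $C\mathcal H^d(Z)$. This number is the number of parameters $|s|\le T$ with $\phi_sx\in E$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(d)]
Use $\theta=p_2/p_1$ as a coordinate in place of $p_2$. Let $Q$ be the region where $1\le p_1\le2$ and all the other coordinates lie in $[0,1]$. Put $r_0=1$ and, for $k\ge1$,
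\[
r_k=2^{-(k+3)!},\qquad \ell_k=kr_k,\qquad \theta_k=r_k\lfloor\theta/r_k\rfloor .
\]
Define
\[
E=\{z\in Q:\ \operatorname{dist}(q_2-\theta_kq_1,\ \ell_k\mathbb Z)\le r_k^2\ \text{ for all }k\ge1\}.
\]

\emph{The measure.} For fixed $(q_1,\theta)$ we build a Cantor measure $\nu$ in the variable $q_2$, starting from $[0,1]$. Each interval of level $k-1$ has length $r_{k-1}^2$. Inside it, keep the first $N_k=\lfloor r_{k-1}^2/(2\ell_k)\rfloor$ intervals of the form
\[ \theta_kq_1+j\ell_k+[0,r_k^2],\qquad j\in\mathbb Z , \]
and share the mass equally among them. There are enough such intervals, and $N_k\ge r_{k-1}^2/(4\ell_k)$. The mass of an interval of level $k$ is therefore
\[
M_k=(N_1\cdots N_k)^{-1}\le\frac{4^kk!\,r_k}{r_1\cdots r_{k-1}}=r_k^{1-o(1)} .
\]
Fix $\beta<\frac12$. Then $M_k\le C_\beta r_k^{2\beta}$ for all $k\ge0$. An interval $I$ with $r_k^2\le|I|\le r_{k-1}^2$ meets at most $|I|/\ell_k+2$ intervals of level $k$. Hence
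\[
\nu(I)\le4|I|M_{k-1}r_{k-1}^{-2}+2M_k\le C_\beta|I|^\beta ,
\]
uniformly in $(q_1,\theta)$. The measure $\nu$ depends on $(q_1,\theta)$ in a Borel way. Integrate it against Lebesgue measure in the other $2n-1$ coordinates of $Q$. This gives a probability measure $\mu$ on $E$ with $\mu(B(x,r))\le C_\beta r^{2n-1+\beta}$.

\emph{The trajectories.} Let a trajectory of $(p,F)$ pass through $z\in E$, and let $\theta_k$ be the value belonging to $z$. During the next parameter interval of length $r_k$, we have $|\theta-\theta_k|\le Cr_k$. Consequently
\[
\Bigl|\frac{d}{ds}(q_2-\theta_kq_1)\Bigr|=|p_1(\theta-\theta_k)|\le Cr_k .
\]
Let $Q'$ be a bounded neighborhood of $Q$ on which $p_1\ge\frac12$. For large $k$, the trajectory spends this whole interval in
\[
Z_k=\bigcup_{0\le i\le1/r_k}\bigl\{z\in Q':\ |\theta-ir_k|\le Cr_k,\ \operatorname{dist}(q_2-ir_kq_1,\ell_k\mathbb Z)\le Cr_k^2\bigr\}.
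\]
The volume of $Z_k$ is at most $Cr_k^2/\ell_k=Cr_k/k$. If the trajectory of $x$ meets $E$ at some $|s|\le T$, then
\[ \int_{-T-1}^{T+1}1_{Z_k}(\phi_sx)\,ds\ge r_k . \]
The Jacobians are bounded for $|s|\le T+1$. By Chebyshev's inequality, such points $x$ have outer measure at most $C_T/k$. Letting $k\to\infty$ completes the proof.
\end{proof}

\section{Interpretation}

A power-law phase volume is absolutely continuous, and so it is admissible for every smooth field and every $\alpha>0$. For such fields, Theorem~\ref{t1} continues the solutions of Eq.~(\ref{old}) uniquely across the coordinate axes, where $\Omega_\alpha$ is singular. For a general admissible measure, (\ref{sol}) gives, for $\mu$-a.e.\ $z$ with $\sigma_z(t)$ finite,
\[
\rho(t,\Phi_tz)=\rho_0(z)\exp\Bigl(-\int_0^{\sigma_z(t)}\dv X(\phi_sz)\,ds\Bigr).
\]
The integral here replaces $\int_0^t\Omega_\alpha\,dt$. For a Hamiltonian field with bounded energy surfaces, $\Phi_t$ preserves both $\mu$ and $H$. The Gibbs function $e^{-H/kT}$, when $\mu$-integrable, is then stationary on the fractal.

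If $\mu$ is singular and admissible, then (\ref{palm}) shows that a.e.\ clock is a singular measure. So $\sigma_x$ is strictly increasing where it is finite, but its derivative is zero at almost every time. Gaps in the support of $\mu$ are crossed instantly.

As an example, let $\mu$ be the product of $2n$ copies of the natural measure on a self-similar Cantor set of dimension $\alpha$. It has the mass exponent $2n\alpha$, as does the power-law volume at the origin. There are three regimes.
\begin{itemize}
\item If $\alpha<1-1/(2n)$, Theorem~\ref{t3}(c) and Eq.~(\ref{palm}) give $\mu(\G)=0$. By Theorem~\ref{t2}, the continuum models freeze for every complete smooth field.
\item If $\alpha=1-1/(2n)$, the measure is admissible for no field.
\item If $\alpha>1-1/(2n)$, then for any smooth $H$ the measure is admissible for $H$ plus almost every linear function of $(q,p)$.
\end{itemize}
For one degree of freedom, the case of Eq.~(\ref{old}), the transition occurs at $\alpha=\frac12$.

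The Newtonian threshold comes from the constraint $\dot q=p$. For $n\ge2$, no force can change the direction of $\dot q$ at a given phase point. A fractal can therefore hide in slabs of width $r$ and thickness $r^2$ to which all Newtonian trajectories are nearly tangent. The measure of Theorem~\ref{t3}(d) is frozen for all such systems, including those with friction and magnetic forces. By part (a), the same measure becomes admissible when almost any linear function of both $q$ and $p$ is added to the Hamiltonian.

\section{Conclusion}

We have extended the fractional normalization condition from a power-law weight to an arbitrary measure. The continuum models always have a limit in the sense of Eq.~(\ref{lim}). No mass is trapped exactly when the measure vanishes on thin sets, and in that case the limit is described by the unique solution of the Liouville equation. The critical dimension is $2n-1$ for typical Hamiltonians and $2n-\frac12$ for typical Newtonian systems with $n\ge2$.

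The theory assumes a smooth autonomous flux. It does not cover singular limits of systems that have a separate weight for each degree of freedom, since their flux depends on the measure. Theorem~\ref{t3} concerns almost every constant perturbation, and it does not decide admissibility for a prescribed field on a prescribed fractal. For that question, Lemma~\ref{l1} gives the exact criterion.

\end{document}
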